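\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{egs}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gr}{\mathrm{Gr}}
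\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{$F$-nilpotence and Hodge filtrations: unconditional converses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks and Witaszek gave Hodge-theoretic conditions under which a variety is of open $F$-nilpotent or open weakly $F$-nilpotent type, and deduced the converses from the weak ordinarity conjecture. We prove the two converses unconditionally, for arbitrary singularities, in dimensions at most three and at most four, respectively. In every dimension we prove them outside closed subsets of codimension at least four and five, and everywhere for varieties with a torus action of complexity at most two.
\end{abstract}

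\maketitle
\tableofcontents

\section{Introduction}

In characteristic $p>0$, an $F$-injective singularity is $F$-rational exactly when it is \emph{$F$-nilpotent}, a condition that goes back to Blickle and Bondu \cite{BB05}. In characteristic zero, a Du Bois variety $X$ has rational singularities exactly when $\DB_X\to Rf_*\cO_Y$ is an isomorphism for a resolution $f\colon Y\to X$. These two conditions are expected to correspond under reduction modulo $p$. We will compare them one cohomological degree at a time.

\begin{defi}\label{def:nilp}
Let $X$ be a $d$-equidimensional variety over a finite field, and let $0\le j\le d$. We call $X$ \emph{$F$-nilpotent in degree $j$} if, for every closed point $y$, Frobenius acts nilpotently on
\begin{enumerate}
\item the module $H^j_y(\cO_X)$, when $j<d$;
\item the tight closure $0^*_{H^d_y(\cO_X)}$, when $j=d$.
\end{enumerate}
It is \emph{weakly $F$-nilpotent} if this holds for all $j<d$, and \emph{$F$-nilpotent} if it holds for all $j\le d$.
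\end{defi}

A variety $X$ over a field $k$ of characteristic zero is of \emph{open $F$-nilpotent type} if it has a model $X_A$, over a finitely generated $\Z$-algebra $A\subseteq k$, whose fibres $X_s$ are $F$-nilpotent for all closed points $s$ of a non-empty open subset of $\Spec A$. We use the same terminology for the other properties in Definition~\ref{def:nilp}.

Srinivas and Takagi \cite{ST17} proposed a Hodge-theoretic description of normal isolated singularities of open $F$-nilpotent type, and proved it up to dimension three. Dirks and Witaszek formulated the general statement.

\begin{conj}[{\cite[Conjecture 1.3]{DW26}}]\label{conj}
Let $X$ be an equidimensional variety in characteristic zero, with a resolution $f\colon Y\to X$.
\begin{enumerate}
\item $X$ is of open $F$-nilpotent type $\iff$ $f^*\colon\DB_X\to Rf_*\cO_Y$ is an isomorphism.
\item $X$ is of open weakly $F$-nilpotent type $\iff$ $\DB_X$ is Cohen--Macaulay.
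\end{enumerate}
\end{conj}

They proved both implications $(\Leftarrow)$, and obtained $(\Rightarrow)$ assuming the weak ordinarity conjecture \cite[Theorem 1.5]{DW26}. That assumption enters their proof in every dimension. Our main theorem does not use it. The variety may be non-normal or reducible, and its singularities need not be isolated.

\begin{thm}\label{thm:main}
Let $X$ and $f$ be as in Conjecture~\ref{conj}.
\begin{enumerate}
\item If $X$ is of open $F$-nilpotent type, then $f^*$ is an isomorphism outside a closed subset of codimension at least four. In particular, Conjecture~\ref{conj}(1) holds when $\dim X\le3$.
\item If $X$ is of open weakly $F$-nilpotent type, then $\DB_X$ is Cohen--Macaulay outside a closed subset of codimension at least five. In particular, Conjecture~\ref{conj}(2) holds when $\dim X\le4$.
\item Both parts of Conjecture~\ref{conj} hold, in any dimension, if $X$ is a complex variety with an action of a torus such that each irreducible component contains an orbit of codimension at most two.
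\end{enumerate}
\end{thm}

The first two assertions follow from a finer one. With $d=\dim X$ and $0\le j\le d$, put
\[
\cE^j_X:=\coker\big(\mathcal Ext^{-j}(Rf_*\cO_Y,\omega_X^\bullet)\to\mathcal Ext^{-j}(\DB_X,\omega_X^\bullet)\big).
\]
The complex $\DB_X$ is Cohen--Macaulay if and only if $\cE_X^j=0$ for all $j<d$, and $f^*$ is an isomorphism if and only if $\cE^j_X=0$ for all $j\le d$.

\begin{thm}\label{thm:degree}
Let $X$ be a $d$-equidimensional variety in characteristic zero, and let $0\le j\le d$.
\begin{enumerate}
\item If $\cE^j_X=0$, then $X$ is of open $F$-nilpotent type in degree $j$.
\item If $X$ is of open $F$-nilpotent type in degree $j$, then $\dim\Supp\cE_X^j\le j-4$.
\end{enumerate}
Thus, for $j\le3$ and any $d$, the variety $X$ is of open $F$-nilpotent type in degree $j$ if and only if $\cE^j_X=0$.
\end{thm}

Part (1) is the argument of \cite{DW26}, run in a single degree. For (2), we attach to each component $Z$ of $\Supp\cE^j_X$ a motive $M$ with weights at most $j-\dim Z-1$ and with $\Gr^0_FM\neq0$. We show that a summand of $M$ with non-zero $\Gr_F^0$ obstructs $F$-nilpotence for a positive proportion of primes, provided that it has weight at most two or an irreducible Gauss--Manin connection (Theorem~\ref{thm:criterion}). The second alternative puts no bound on the weight.

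In low weight we use Ogus's argument with Frobenius traces \cite{Ogu82}. It was applied to surfaces in \cite{JR01,BZ09}, and it underlies the three-dimensional result of \cite{ST17}. The argument needs the crystalline and $\ell$-adic traces to be the same integer. Katz and Messing \cite{KM74} provide this for a whole cohomology group of a smooth projective variety. A fourfold singularity, however, leads to kernels of restriction maps from $H^2$ of threefolds to $H^2$ of surfaces, and these are not known to be cut out by algebraic projectors. We therefore prove the required statement on traces in Section~\ref{s:frob}. For abelian varieties, a related statement is Milne's rationality conjecture, for which see \cite{OAI26}; we do not use it.

\begin{rmk}
Let $X\subseteq W$ with $W$ smooth of dimension $n$, and let $j<d$. Then $\cE^j_X\cong\omega_W\otimes F_0\cH^{n-j}_X(\cO_W)$ by \cite{MP22}. By \cite{Lyu06}, $X_s$ is $F$-nilpotent in degree $j$ if and only if $\cH^{n-j}_{X_s}(\cO_{W_s})=0$. So for each $q\ge n-3$ with $q>\operatorname{codim}_WX$ we obtain, unconditionally,
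\[
F_0\cH^q_X(\cO_W)=0\iff\cH^q_{X_s}(\cO_{W_s})=0\text{ for all closed $s$ in a non-empty open set}.
\]
\end{rmk}

We do not prove Conjecture~\ref{conj} in full. Raising either dimension bound in Theorem~\ref{thm:main} by one would show that every smooth quintic threefold over $\Q$ has non-zero Hasse invariant at infinitely many primes (Examples~\ref{egs}). As far as we know, this is open.

\section{Preliminaries}

\subsection{Notation and terminology}
\begin{itemize}
\item Varieties are reduced, separated and of finite type over a field. The empty set has dimension $-\infty$.
\item We write $F$ for the absolute Frobenius. For a variety defined over $\FF_q$, we write $\phi$ for the $q$-power Frobenius endomorphism of its base change to $\overline\FF_q$.
\item The first step of a Hodge filtration is $\Fil^1$, and $\Gr^0_F$ is the quotient by it.
\item The letter $\lambda$ ranges over the odd primes. Let $p$ be odd. For smooth projective varieties over $\overline\FF_p$, we let $H^*_\lambda$ be \'etale cohomology with coefficients in $K_\lambda=\Q_\lambda$ if $\lambda\ne p$, and crystalline cohomology with coefficients in $K_p=W(\overline\FF_p)[1/p]$ if $\lambda=p$.
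\end{itemize}
The $H_\lambda^*$ are Weil cohomologies satisfying the weak and hard Lefschetz theorems. The characteristic polynomial of $\phi$ on $H^i_\lambda$ is integral and independent of $\lambda$, and its roots have absolute value $q^{i/2}$ \cite{Del80,KM74,GM87}.

\subsection{The Du Bois complex}\label{ss:DB}
The Grothendieck dual of $Rf_*\cO_Y$ is $f_*\omega_Y[d]$. The dual of $\DB_X$ lies in degrees $[-d,0]$, and $f_*\omega_Y$ injects into its cohomology in degree $-d$ (see \cite[Section 2.1]{DW26}). Hence
\begin{equation}\label{eq:fibre}
\cE^j_X=\mathcal Ext^{-j}\big(\operatorname{cone}(f^*)[-1],\omega_X^\bullet\big),
\end{equation}
and the right side vanishes for $j\notin[0,d]$. This justifies the two equivalences stated before Theorem~\ref{thm:degree}. The sheaves $\cE^j_X$ are supported on the singular locus.

We will need the Ambro--Fujino form of Koll\'ar's torsion-freeness theorem.

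\begin{thm}[{\cite[Theorem 1.1(i)]{Fuj}}]\label{thm:tf}
Let $R+\Delta$ be a reduced simple normal crossing divisor on a smooth complex variety, and let $\pi\colon R\to X$ be a proper morphism of varieties. Then every associated point of $R^q\pi_*\omega_R(\Delta)$ is the generic point of the image of a stratum of $R+\Delta$ lying in $R$.
\end{thm}

\subsection{$F$-nilpotent singularities}\label{ss:Fnilp}
Let $X$ be as in Definition~\ref{def:nilp}, and let $y\in X$ be a point whose closure has dimension $e$. For $j<d$, the module $H^{j-e}_y(\cO_X)$ is Matlis dual to the stalk of $\cH^{-j}(\omega_X^\bullet)$ at $y$. Likewise, $0^*_{H^{d-e}_y(\cO_X)}$ is dual to the stalk of $\omega_X/\tau(\omega_X)$ (see \cite[Section 2.4]{DW26}). In both cases Frobenius is dual to the Frobenius trace. By the theorem of Hartshorne--Speiser and Lyubeznik, a single power of $F$ kills all Frobenius nilpotent elements of $H^{j-e}_y(\cO_X)$.

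So $F$-nilpotence in degree $j$ means that the trace is nilpotent on a certain coherent sheaf. In particular, it implies nilpotence of the module above at \emph{every} point $y$. It is also insensitive to finite extensions of the ground field. In characteristic zero we may therefore enlarge $A$ freely, work locally on $X$, and assume that $k=\CC$.

\subsection{Motives and their reductions}\label{ss:motives}
Let $P$ be a connected smooth projective variety of dimension $N$ with an ample class $h$. The Lefschetz involution $*$ is the map $h^{N-i}\colon H^i(P)\to H^{2N-i}(P)$ for $i\le N$, and is the inverse of this map on $H^{2N-i}(P)$.

Let $K$ be a finitely generated field of characteristic zero. We use Andr\'e's category of motives over $K$, which is abelian and semisimple \cite[Th\'eor\`eme 0.4]{And96}. By a \emph{motive of weight $w$} we mean a summand $M=\varepsilon h^w(V)$, with $V$ smooth projective over $K$. The projector $\varepsilon$ is a motivated class, so it is a finite sum
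\begin{equation}\label{eq:motivated}
\varepsilon=\sum_i\rho_{i*}(\alpha_i\cdot{*\beta_i}).
\end{equation}
Here $\rho_i\colon P_i\to V\times V$ is a morphism from a connected polarized smooth projective variety, and $\alpha_i,\beta_i$ are homogeneous algebraic cycles on $P_i$ with rational coefficients.

A \emph{model} of $M$ is an integral scheme $B$, smooth over $\Z[1/2]$ and with function field $K$, over which all these data spread out. We take $B$ so small that:
\begin{itemize}
\item the relative Hodge cohomology of $V$ is locally free, and the Hodge spectral sequence degenerates;
\item $\varepsilon$ extends to a horizontal filtered projector of $H^w_{\rm dR}(V/B)$.
\end{itemize}
We denote the image of this projector by $\cM$.

At a closed point $z\in B$, of characteristic $p$, formula \eqref{eq:motivated} defines an endomorphism $\varepsilon_\lambda$ of $H^*_\lambda(V_{\bar z})$. After extending scalars, the $H^*_\lambda$-cohomology of the fibres at $\bar z$ is identified with the Betti cohomology of the fibres at an embedding $K\subseteq\CC$. The identification respects products, morphisms and the classes of cycles spread out over $B$, hence also $*$. For $\lambda\neq p$ this is smooth and proper base change. For $\lambda=p$ one lifts $z$ to a Witt vector point and uses \cite{BO83,GM87}.

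The lift identifies $\varepsilon_p$ with the de Rham projector, which preserves the crystalline lattice. By \eqref{eq:motivated}, $\varepsilon_p$ commutes with $F$. Reducing modulo $p$, we see that $\varepsilon$ commutes with $F$ on $H^w_{\rm dR}(V_z)$. Thus $F$ acts on
\[
\Gr^0_F\cM_z=\varepsilon H^w(V_z,\cO_{V_z}).
\]
Since $F$ kills $\Fil^1H^w_{\rm dR}(V_z)$, when $\kappa(z)=\FF_p$ we have
\begin{equation}\label{eq:congruence}
\tr(\varepsilon_p\phi)\equiv\tr(F\mid\Gr^0_F\cM_z)\pmod p.
\end{equation}

\section{Frobenius on motives}\label{s:frob}

\subsection{Rationality of traces}
The goal of this subsection is the following auxiliary statement. We know of no published reference, so we give a full proof.

\begin{prop}\label{prop:trace}
In the notation of Subsection~\ref{ss:motives}, assume that the $P_i$ and the components of $V$ are geometrically connected. Then, for each closed point $z\in B$, the trace $\tr(\varepsilon_\lambda\phi)$ is an integer independent of $\lambda$, including $\lambda=p$.
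\end{prop}

The idea is to make the numbers $\int u\cdot{*u}$ appear in discriminants of vanishing cohomology. The use of monodromy to compare cohomology theories comes from Deligne and Katz--Messing \cite{KM74}. Reading off a discriminant modulo squares from a Frobenius polynomial is familiar from the Artin--Tate formula. For the monodromy of complex hypersurfaces containing a fixed subvariety, see \cite{DF09}.

Let $P$ be a connected smooth projective variety of dimension $2r+1\ge3$ over $\overline\FF_p$, with $p$ odd, and let $h$ be very ample. For a smooth $Y\in|th|$, let $\Van_\lambda(Y)$ be the orthogonal complement of $H^{2r}_\lambda(P)(r)$ in $H^{2r}_\lambda(Y)(r)$. By hard Lefschetz it is a non-degenerate quadratic space. Its dimension $v(t)$ differs from the Euler characteristic of $Y$ by a constant, so $v(t)$ is a polynomial in $t$ with integer coefficients.

\begin{lem}\label{lem:monodromy}
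Let $S\subseteq P$ be a disjoint union of $m\ge0$ connected smooth closed subvarieties of dimension $r$. Suppose that $t\gg0$ and $v(t)\equiv m\pmod2$. Then there is a smooth $Y\in|th|$ containing $S$, and a finite field of definition for $P$, $Y$ and the components of $S$, such that the characteristic polynomial of Frobenius on $\Van_\lambda(Y)$ is
\[
(T-1)^mR(T),\qquad R\in\Q[T],\quad R(1)R(-1)\ne0,
\]
with $R$ independent of $\lambda$.
\end{lem}

\begin{proof}
The characteristic polynomial is rational and independent of $\lambda$, so we may fix $\lambda=\ell\ne p$. Choose a field of definition $\FF_q$ such that $\Theta:=(P\setminus S)(\FF_q)$ is non-empty.

For $t\gg0$, every subset of $\Theta$ has the form $Y\cap\Theta$ for a smooth $Y\in|th|$ which is defined over $\FF_q$ and contains $S$. Indeed, let $\Theta'$ be any finite subscheme supported in $\Theta$. Among the hypersurfaces containing $S\sqcup\Theta'$, those which cut $P\setminus\Theta$ smoothly have a positive density independent of $\Theta'$, by \cite[Theorem 1.1]{Poo08}. The claim follows by inclusion--exclusion.

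Let $\widetilde P$ be the blow-up of $P$ along $S$. For $t\gg0$, the members of $|th|$ containing $S$ embed $\widetilde P$ in projective space. One of them has a non-degenerate double point away from $S$, so this embedding admits Lefschetz pencils \cite[XVII, \S3]{SGA7}. Let $U$ be the non-empty open set of smooth $Y\supseteq S$. The hyperplane section of $\widetilde P$ corresponding to $Y\in U$ is the blow-up $\widetilde Y$ of $Y$ along $S$. The blow-up formula adds the groups $H^{2r-2i}(S)(r-i)$ to $H^{2r}(P)(r)$ for $1\le i\le r$, and to $H^{2r}(Y)(r)$ for $1\le i\le r-1$. Hence the characteristic polynomial on $\Van_\ell(Y)$ is $(T-1)^m$ times that on the vanishing cohomology $\Van_\ell(\widetilde Y)$ of $\widetilde Y\subseteq\widetilde P$.

The vanishing cycles span $\Van_\ell(\widetilde Y)$ and are conjugate up to sign. So the geometric monodromy group acts absolutely irreducibly, if this space is non-zero. By \cite[4.4.1]{Del80}, the group is finite or open in the orthogonal group.

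Suppose it is finite. A Frobenius element normalizes it, so some power of that element is an orthogonal scalar. All Frobenius eigenvalues on $\Van_\ell(Y)$ are then roots of unity. The rest of the cohomology of $Y$ is determined by $P$. By the trace formula, $\#Y(\FF_q)$ modulo $q^r$ is therefore independent of $Y\in U(\FF_q)$. This contradicts the claim above.

Thus the group is open. As $\Van_\ell(\widetilde Y)$ has even dimension, the group contains an element with no eigenvalue $\pm1$. This is an open, conjugation-invariant condition on the arithmetic monodromy group. By Chebotarev's theorem it holds for the Frobenius of some closed point of $U$.
\end{proof}

\begin{lem}\label{lem:rational}
Let $P$ be a connected polarized smooth projective variety of any dimension over $\overline\FF_p$, with $p$ odd. Let $u$ be a homogeneous cycle on $P$ with rational coefficients, and put
\[
x_\lambda=Q_\lambda(u):=\int_Pu\cdot{*u}\in K_\lambda.
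\]
If all $x_\lambda$ are roots of one non-zero polynomial $\Phi\in\Q[T]$, then they all equal the same rational number.
\end{lem}

\begin{proof}
Let $N=\dim P$ and $r=\dim u$. If $r=0$ or $2r\ge N$, then $*u$ is the class of a cycle independent of $\lambda$, and we are done. So assume that $0<2r<N$. We may rescale $h$, and so take it very ample. We may also replace $u$ by $au+bh^{N-r}$ with $a\in\Q^\times$ and $b\in\Q$. Each of these changes transforms all $x_\lambda$ by one invertible rational affine map.

\medskip\noindent\textbf{Step 1.} \emph{Reduction to $u=[\Sigma]$, with $\Sigma$ smooth and connected, and $N=2r+1$.}

We follow Kleiman \cite{Kle69}. Put $c=N-r$. The Chern character is rationally surjective, so there is a vector bundle $\cF$ of rank $e\ge c$ with $\operatorname{ch}(\cF)\in\Q^\times u+\Q[h]$. Then $c_c(\cF(b))\in\Q^\times u+\Q h^c$ for all $b$.

For $b\gg0$, a general section of $\cG=\cF(b)\boxtimes\cO(1)$ on $P\times\PP^{e-c}$ has a smooth zero scheme $\Sigma$ of dimension $r$. The bundles $\bigwedge^i\cG^\vee$ with $1\le i\le e$ have cohomology only in the top degree $e+r>e$. The Koszul complex therefore shows that $\Sigma$ is non-empty and connected. Since $2(c+1)>N$, the associated map $\cO^{e-c+1}\to\cF(b)$ nowhere drops rank by two. Hence $\Sigma$ embeds in $P$, with class $c_c(\cF(b))$.

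By \cite{KA79}, $\Sigma$ lies on a smooth complete intersection in $P$ of dimension $2r+1$. By weak Lefschetz, passing to it divides $x_\lambda$ by the product of the degrees.

\medskip\noindent\textbf{Step 2.} \emph{Discriminants.}

Call a family $(c_\lambda)\in\prod K_\lambda^\times/K_\lambda^{\times2}$ \emph{rational} if it comes from one element of $\Q^\times$. Let $\delta_\lambda(t)$ be the Gram determinant of $\Van_\lambda(Y)$ modulo squares. It does not depend on the smooth member $Y\in|th|$. For $\lambda\ne p$ this follows from smooth and proper base change. For $\lambda=p$, square classes are detected by the parity of the valuation. Poincar\'e duality makes the crystalline lattice in $H^{2r}_p(Y)$ unimodular, and the form induced on $H^{2r}_p(P)$ depends only on $t$.

Take $S=\bigsqcup S_i$ and $Y$ as in Lemma~\ref{lem:monodromy}. The projection of $[S_i]$ to $\Van_\lambda(Y)$ is $[S_i]-t^{-1}(*[S_i])|_Y$, where $*$ is taken on $P$. These projections have Gram matrix
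\[
\Gamma_\lambda=\Big((S_i\cdot S_j)_Y-\frac1t\int_P[S_i]\cdot{*[S_j]}\Big)_{i,j}.
\]
Suppose that $\det\Gamma_\lambda\ne0$ for all $\lambda$. Frobenius fixes the projections. On their orthogonal complement it acts by an isometry $\psi$ with characteristic polynomial $R$. The form $\langle x,(\psi-\psi^{-1})y\rangle$ on the complement is alternating and non-degenerate, so its determinant is a square. The discriminant of the complement is therefore the class of $\det(\psi-\psi^{-1})=R(1)R(-1)/R(0)$. We conclude that
\begin{equation}\label{eq:disc}
(\delta_\lambda(t)\det\Gamma_\lambda)_\lambda\quad\text{is rational}.
\end{equation}

Let $\Lambda_1,\dots,\Lambda_n$ be general linear sections of $P$ of dimension $r$. They are smooth, connected, and disjoint from each other and from $\Sigma$. Put
\[
\nu=\deg P,\qquad\sigma=\deg\Sigma,\qquad\epsilon(t)=1-(1-t)^{r+1}.
\]
For $Y$ containing these subvarieties, the normal bundle sequences give
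\[
t(\Lambda_i^2)_Y=\nu\epsilon(t),\qquad(\Sigma^2)_Y=g(t):=\int_\Sigma\frac{c(N_{\Sigma/P})}{1+th}\in\Z[t].
\]
For $S=\bigsqcup\Lambda_i$ we get $t\Gamma_\lambda=\nu(\epsilon(t)I-J)$, where $J$ is the matrix with all entries $1$. This matrix is rational, and invertible for $t\gg0$. Applying \eqref{eq:disc} with $n=0$ or $n=1$, according to the parity of $v(t)$, shows that $(\delta_\lambda(t))_\lambda$ is rational for all $t\gg0$.

Now take $S=\Sigma\sqcup\bigsqcup\Lambda_i$. Taking a Schur complement, we find that $\det\Gamma_\lambda$ is a non-zero rational number, independent of $\lambda$, times $a(t,n)-x_\lambda$, where
\[
a(t,n):=t\,g(t)+\frac{\sigma^2}{\nu}\cdot\frac{n}{n-\epsilon(t)}.
\]
Let $\cA$ be the set of $a\in\Q$ such that $\Phi(a)\ne0$ and $(a-x_\lambda)_\lambda$ is rational. For fixed $n$ we have $|a(t,n)|\to\infty$, because $g$ has leading term $\pm\sigma t^r$. So \eqref{eq:disc} shows that $a(t,n)\in\cA$ whenever $t$ is large in terms of $n$ and $v(t)\equiv n+1\pmod2$.

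\medskip\noindent\textbf{Step 3.} \emph{The set $\cA$ is dense in $\Q_\lambda$ for each $\lambda$.}

Fix $y\in\Q_\lambda$ with $y\neq\sigma^2/\nu$. The equation $a(t_0,n_0)=y$ has the solution
\[
n_0=\frac{\epsilon(t_0)\,\theta}{\theta-1},\qquad\theta=\frac\nu{\sigma^2}\big(y-t_0g(t_0)\big).
\]
If $t_0$ is a large power of $\lambda$, then $n_0\in\Z_\lambda$. Since $\lambda$ is odd, we can choose a positive integer $n$ which is $\lambda$-adically close to $n_0$ and satisfies $n+1\equiv v(t_0)\pmod 2$. Then we choose a large $t\equiv t_0\pmod2$ which is $\lambda$-adically close to $t_0$. The number $a(t,n)$ lies in $\cA$ and is close to $y$.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}

For $a\in\cA$, let $\rho(a)\in\Q^\times$ represent $(a-x_\lambda)_\lambda$. Let $L$ be the splitting field of $\Phi$. At each prime $\mathfrak l$ of $L$ over a prime $\ell\nmid2p$, the element $x_\ell\in L_{\mathfrak l}$ is one of the roots of $\Phi$. Some root $\xi\in L$ occurs for a set of $\mathfrak l$ of positive upper density. By Chebotarev's theorem, only finitely many classes in $L^\times/L^{\times2}$ are squares at all primes of this set. Every $\rho(a)(a-\xi)$ lies in one of these classes. Thus, for $\mathfrak l$ outside a finite set independent of $a$,
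\[
v_{\mathfrak l}(a-\xi)\equiv v_{\mathfrak l}(a-x_\ell)\pmod2\qquad\text{for all }a\in\cA.
\]
Take such an $\mathfrak l$ which is unramified. By Step 3, the right side takes both parities for $a$ arbitrarily close to $x_\ell$. This forces $\xi=x_\ell$ in $L_{\mathfrak l}$. So $\xi$ is fixed by almost all decomposition groups, and $\xi\in\Q$.

Now $\rho(a)(a-\xi)$ is a rational number which is a square in almost every $\Q_\ell$, hence a square in $\Q$. It follows that $v_\lambda(a-\xi)\equiv v_\lambda(a-x_\lambda)\pmod2$ for every $\lambda$, including $p$. Letting $a$ approach $\xi$ and using Step 3 again, we get $x_\lambda=\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Let $\Xi$ be the graph of $\phi$ on $V_{\bar z}$. By the trace formula and the projection formula,
\[
(-1)^w\tr(\varepsilon_\lambda\phi)=\sum_i\int\gamma_i\cdot{*\beta_i},\qquad\gamma_i:=\alpha_i\cdot\rho_i^*\Xi.
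\]
Fix $i$ and drop it from the notation. We may assume that $\gamma$ and $\beta$ have the same dimension. Then
\[
2\int\gamma\cdot{*\beta}=Q_\lambda(\gamma+\beta)-Q_\lambda(\gamma)-Q_\lambda(\beta).
\]
We check the hypothesis of Lemma~\ref{lem:rational} for these three cycles.

Regard $[\Xi]$ as the element $\phi$ of the algebra of degree-preserving endomorphisms of $H:=H^*_\lambda(V_{\bar z})$. Each of the three numbers is a sum of values $\mu(\phi,\dots,\phi)$, where $\mu$ is a $b$-linear form on this algebra, $b\le2$, built from $\alpha$, $\beta$, $\rho$ and $*$. There is a unique $\vartheta$ in the $b$-th tensor power of the algebra such that
\[
\mu(\psi_1,\dots,\psi_b)=\tr\big(\vartheta\circ(\psi_1\otimes\dots\otimes\psi_b)\mid H^{\otimes b}\big).
\]
The data defining $\mu$ are spread out over $B$. By comparison with Betti cohomology, the characteristic polynomial of $\vartheta$ is rational and independent of $\lambda$. The data are defined over $\kappa(z)$, so $\mu$ is invariant under simultaneous conjugation by $\phi$, and $\vartheta$ commutes with $\phi^{\otimes b}$. Hence $\mu(\phi,\dots,\phi)$ is a sum of $(\dim H)^b$ products of an eigenvalue of $\vartheta$ and an eigenvalue of $\phi^{\otimes b}$. It therefore lies in a finite set of algebraic numbers independent of $\lambda$.

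By Lemma~\ref{lem:rational}, $\tr(\varepsilon_\lambda\phi)$ is rational and independent of $\lambda$. It is a sum of eigenvalues of $\phi$, so it is an integer.
\end{proof}

\subsection{Non-nilpotence}
Part (a) below follows Ogus \cite{Ogu82}. Part (b) rests on the horizontality of the conjugate filtration, as in Katz \cite{Kat72}.

\begin{prop}\label{prop:nonnilp}
Let $M$ be a motive of weight $w$ over $K$ with $\Gr^0_FM\ne0$, and let $B$ be a model. Assume that
\begin{enumerate}
\item[(a)] $w\le2$, or
\item[(b)] the Gauss--Manin connection $M_{\rm dR}\to M_{\rm dR}\otimes\Omega^1_{K/\Q}$ is irreducible.
\end{enumerate}
Then, for every $p$ in a set of primes of positive lower density, there is a closed point $z\in B$ of characteristic $p$ such that $F$ is not nilpotent on $\Gr^0_F\cM_z$.
\end{prop}

\begin{proof}
(a) Replacing $B$ by a finite \'etale cover of an open subset, we may assume that Proposition~\ref{prop:trace} applies. Specialize $M$ at a point of $B$ with values in a number field $L$. Let $b$ be the rank of $M$ and fix a prime $\ell>2b$. Enlarge $L$ so that it contains the $\ell$-th roots of unity and its Galois group acts trivially modulo $\ell$ on a stable lattice in $M_\ell$.

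Almost every prime $\mathfrak p$ of $L$ of degree one gives a point $z\in B$ with residue field $\FF_p$, where $p\equiv1\pmod\ell$. The integer $t_{\mathfrak p}=\tr(\varepsilon_\lambda\phi)$ satisfies
\[
t_{\mathfrak p}\equiv b\pmod\ell,\qquad|t_{\mathfrak p}|\le bp^{w/2}.
\]
Suppose that $F$ is nilpotent on $\Gr^0_F\cM_z$. Then $p\mid t_{\mathfrak p}$ by \eqref{eq:congruence}. If $w\le1$ and $p>b^2$, this gives $t_{\mathfrak p}=0$, contradicting $\ell\nmid b$. If $w=2$, then $t_{\mathfrak p}/p$ lies in $[-b,b]$ and is congruent to $b$ modulo $\ell$. So it equals $b$; that is, the Frobenius at $\mathfrak p$ has trace $b$ on $M_\ell(1)$.

The Hodge--Tate decomposition \cite{Fal88} is compatible with products and cycle classes, hence with $\varepsilon$. Since $\Gr^0_FM\ne0$, the representation $M_\ell(1)$ has a non-zero Hodge--Tate weight. Its semisimplification is thus non-trivial, and its character differs from $b$ on a non-empty open subset of the Galois group. Chebotarev's theorem now gives the result.

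(b) Put $N_0=\Fil^1\cM$, and let $N_{i+1}$ be the kernel of the linear map $N_i\to(\cM/N_i)\otimes\Omega^1_{B/\Z}$ induced by the connection. Over $K$ this chain stabilizes at a proper subspace preserved by the connection, hence at zero. Shrink $B$ so that these finitely many maps have locally free cokernels. If $\eta$ is a generic point of a fibre $B\otimes\FF_p$, it follows that $\Fil^1\cM_\eta$ contains no non-zero horizontal element.

The $p$-th power map $\cO\to\Omega^\bullet$ on $V_\eta$ factors $F$ as
\[
H^w(V_\eta,\cO)\xrightarrow{\ c\ }H^w_{\rm dR}(V_\eta/\kappa(\eta))\longrightarrow H^w(V_\eta,\cO).
\]
The image of $c$ consists of horizontal elements, since $c$ factors through de Rham cohomology over $\FF_p$. The Hodge spectral sequence degenerates, hence so does the conjugate one, and therefore $c$ is injective. Finally, $c$ commutes with $\varepsilon$, because this holds at all closed points. For $0\ne v\in\Gr^0_F\cM_\eta$ we thus have $c(v)\notin\Fil^1\cM_\eta$, that is, $F(v)\ne0$. So $F$ is not nilpotent at $\eta$, nor at a general closed point of its closure. This applies to all large $p$.
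\end{proof}

\section{Proof of the main theorem}

We work with an embedded resolution, as in \cite{DW26}, but adapt it to a subvariety of the singular locus.

\begin{setting}\label{setting}
Let $X$ be a $d$-equidimensional closed subvariety of a connected smooth affine complex variety $W$ of dimension $n>d$. Let $Z$ be a closed subvariety of the singular locus of $X$. Choose a projective log resolution $\pi\colon T\to W$ of the product of the ideals of $X$ and $Z$ which, away from the singular locus of $X$, is the blow-up of $X$. Write
\[
G:=\pi^{-1}(X)^{\rm red}=H+R+E.
\]
Here $E=\pi^{-1}(Z)^{\rm red}$, the divisor $H$ consists of the components dominating a component of $X$, and $R$ is the rest. After blowing up strata we may assume that $H$ is smooth. Put
\[
G^\circ:=H+R,\qquad D:=E\cap G^\circ.
\]
We fix a model over a smooth $\Z[1/2]$-algebra $A\subseteq\CC$. We localize $A$ whenever necessary, so that the finitely many higher direct images below, and the maps between them, commute with passage to closed fibres.
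\end{setting}

By \cite[Remarks 2.21 and 2.22]{DW26}, which rest on results of Saito, Schwede and Gabber, we have
\begin{equation}\label{eq:schwede}
\DB_X\cong R\pi_*\cO_G,\qquad\cO_{X_s,\perf}\cong R\pi_*\cO_{G_s,\perf}.
\end{equation}
The smooth variety $H$ is birational over $X$ to $Y\times\PP^{n-d-1}$. A common smooth model gives $R\pi_*\cO_H\cong Rf_*\cO_Y$, and identifies $f^*$ with the restriction map from $G$ to $H$. The ideal of $H$ in $G$ is $\cO_{R+E}(-H)$. So \eqref{eq:fibre} and Grothendieck duality give
\begin{equation}\label{eq:E}
\cE^j_X\cong R^q\pi_*\omega_{R+E}(H),\qquad q:=n-1-j.
\end{equation}

When $Z$ is irreducible, we denote its generic point by $x$ and put
\[
m:=j-\dim Z.
\]
We then shrink $W$ around $x$ so that $Z$ is smooth and all strata of $G$ contained in $E$ are smooth over $Z$. The fibre $D_x$ is non-empty, because $H$ surjects onto $X$. We write $\widetilde H^i(D_x,\cO)$ for reduced cohomology: in degree zero we divide by the constants.

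\begin{lem}\label{lem:char0}
Assume that $Z$ is irreducible.
\begin{enumerate}
\item We have $R\pi_*\cO_E=\cO_Z$. Hence $\widetilde H^{m-1}(D_x,\cO)\cong H^m(E_x,\cO(-D_x))$.
\item The map $R^q\pi_*\omega_G\to R^q\pi_*\omega_E(D)$ is surjective.
\item If $Z$ is a component of $\Supp\cE^j_X$, then $\widetilde H^{m-1}(D_x,\cO)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\pi$ factors through a morphism $\sigma\colon T\to\widetilde W$ to the blow-up of $W$ along $Z$. Let $\widetilde E$ be the exceptional divisor of that blow-up. We have $E=\lceil\epsilon\sigma^*\widetilde E\rceil$ for small $\epsilon>0$, so local vanishing for multiplier ideals gives $R\sigma_*\omega_T(E)=\omega_{\widetilde W}(\widetilde E)$. Dually, $R\sigma_*\cO_T(-E)=\cO_{\widetilde W}(-\widetilde E)$. Hence $R\sigma_*\cO_E=\cO_{\widetilde E}$, and $\widetilde E$ is a projective bundle over $Z$.

(2) No stratum of $G^\circ$ is contained in $E$, so none maps into $Z$. By Theorem~\ref{thm:tf}, the sheaves $R^i\pi_*\omega_{G^\circ}$ and $R^i\pi_*\omega_R(H)$ have no non-zero local sections supported in $Z$. On the other hand, the $R^i\pi_*\omega_E(D)$ are supported in $Z$. Therefore all connecting maps vanish in the long exact sequences of
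\begin{gather*}
0\to\omega_{G^\circ}\to\omega_G\to\omega_E(D)\to0,\\
0\to\omega_R(H)\to\omega_{R+E}(H)\to\omega_E(D)\to0.
\end{gather*}
The first sequence gives (2).

(3) By \eqref{eq:E}, the second sequence gives
\[
0\to R^q\pi_*\omega_R(H)\to\cE^j_X\to R^q\pi_*\omega_E(D)\to0.
\]
Near $x$ the middle term is supported in $Z$, so the left term vanishes there. Thus $H^q(E_x,\omega_{E_x}(D_x))\neq0$. Since $\dim E_x-q=m$, Serre duality and (1) finish the proof.
\end{proof}

\begin{lem}\label{lem:charp}
Assume that $Z$ is irreducible. Let $s\in\Spec A$ be a closed point and $y$ a generic point of $Z_s$. If $F$ is not nilpotent on $\widetilde H^{m-1}(D_y,\cO)$, then $X_s$ is not $F$-nilpotent in degree $j$.
\end{lem}

\begin{proof}
The sheaf $\cO_{E_s}(-D_s)$ is the ideal of $G_s^\circ$ in $G_s$. Together with Lemma~\ref{lem:char0}(1), this gives a Frobenius-equivariant map
\[
N:=\widetilde H^{m-1}(D_y,\cO)\cong H^m_y(R\pi_*\cO_{E_s}(-D_s))\longrightarrow H^m_y(R\pi_*\cO_{G_s}).
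\]
It is injective, being Matlis dual to the reduction of the surjection in Lemma~\ref{lem:char0}(2). So by \eqref{eq:schwede}, a non-nilpotent $\xi\in N$ has non-zero image in $H^m_y(\cO_{X_s,\perf})$. After replacing $\xi$ by a Frobenius iterate, this image comes from some $\zeta\in H^m_y(\cO_{X_s})$, and $\zeta$ is not nilpotent. If $j<d$, we are done by Subsection~\ref{ss:Fnilp}.

If $j=d$, then $m=\dim\cO_{X_s,y}\ge1$. Choose a non-zero-divisor $g$ in the maximal ideal. It kills the $\kappa(y)$-vector space $N$. Hence $gF^e(\zeta)$ vanishes in $H^m_y(\cO_{X_s,\perf})$ for every $e\ge0$. Let $F^{e_0}$ kill all nilpotent elements of $H^m_y(\cO_{X_s})$. Then $g^{p^{e_0}}F^{e+e_0}(\zeta)=0$ for all $e$, so $\zeta$ lies in the tight closure of zero. Again we conclude by Subsection~\ref{ss:Fnilp}.
\end{proof}

Next we describe $\widetilde H^{m-1}(D_x,\cO)$ by a motive. Cover $D$ by the smooth varieties obtained by intersecting a component of $E$ with a component of $G^\circ$. For $a\ge0$, let $D^{[a]}$ be the disjoint union of the $(a+1)$-fold intersections of these, and put $D^{[-1]}=Z$. All $D^{[a]}$ are smooth and projective over $Z$. Let $K$ be the function field of $Z_A$. Alternating sums of pullbacks make $h^w(D_K^{[\bullet]})$ a complex of motives over $K$, and we denote its $a$-th cohomology by $M^{a,w}$. The \emph{link motive} in degree $j$ is
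\[
M:=\bigoplus_{a+w=m-1}M^{a,w}.
\]
Its weights are at most $m-1$. Its Gauss--Manin connection records both the motion along $Z$ and the transcendental parameters of $X$.

In suitable \'etale coordinates, $D$ and the members of its cover are defined by squarefree monomial ideals. So $\cO_{D^{[0]}}\to\cO_{D^{[1]}}\to\cdots$ resolves $\cO_D$, and the same holds on each fibre over $z\in Z_A$. We obtain a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{a,w}=H^w(D_z^{[a]},\cO)\Longrightarrow\widetilde H^{a+w}(D_z,\cO).
\end{equation}
In characteristic zero it is $\Gr^0_F$ of the weight spectral sequence, so it degenerates at $E_2$ \cite[\S8.1]{Del74}. Over $K$ we have $E_2^{a,w}=\Gr^0_FM^{a,w}$.

\begin{thm}\label{thm:criterion}
In Setting~\ref{setting}, let $Z$ be a component of $\Supp\cE^j_X$, with link motive $M$. Then $\Gr^0_FM\ne0$. Suppose that some summand $M'$ of $M$, of pure weight and with $\Gr^0_FM'\ne0$,
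\begin{enumerate}
\item[(a)] has weight at most two, or
\item[(b)] has an irreducible Gauss--Manin connection.
\end{enumerate}
Then every non-empty open subset of $\Spec A$ contains closed points $s$ such that $X_s$ is not $F$-nilpotent in degree $j$. Their residue characteristics form a set of positive lower density.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:char0}(3) and \eqref{eq:ss}. Say $M'\subseteq M^{a,w}$. By semisimplicity, $M'$ lifts to a summand $\varepsilon h^w(D_K^{[a]})$ of the kernel of the differential.

Choose a non-empty open $B\subseteq Z_A$ which is a model of this summand and lies over the given open subset of $\Spec A$. After shrinking $B$, the terms $E_1$ and $E_2$ and the abutment of \eqref{eq:ss} form vector bundles whose formation commutes with base change. We may also assume that $\Gr^0_F\cM'$ is a subbundle of $E_2^{a,w}$. Counting dimensions, we see that \eqref{eq:ss} degenerates at $E_2$ for every $z\in B$. At a closed point $z$, Frobenius acts on the spectral sequence. So $\Gr^0_F\cM'_z$ is a Frobenius-equivariant subquotient of $\widetilde H^{m-1}(D_z,\cO)$.

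By Proposition~\ref{prop:nonnilp}, $F$ is not nilpotent on $\widetilde H^{m-1}(D_z,\cO)$ for closed points $z\in B$ whose characteristics have positive lower density. Let $s$ be the image of such a $z$, and let $y$ be the generic point of the component of $Z_s$ through $z$. The cohomology forms a vector bundle, so nilpotence at $y$ would imply nilpotence at $z$. Hence Lemma~\ref{lem:charp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Subsection~\ref{ss:Fnilp} we may work in Setting~\ref{setting}.

\medskip\noindent\textbf{Part 1.} Suppose that $\cE^j_X=0$, and take $Z=\emptyset$. By \eqref{eq:E}, the map $R^q\pi_*\omega_H\to R^q\pi_*\omega_G$ is surjective, and it remains so on closed fibres. Dually, for every closed point $y\in X_s$, the map
\[
H^j_y(R\pi_*\cO_{G_s})\to H^j_y(R\pi_*\cO_{H_s})\cong H^j_y(Rf_*\cO_{Y_s})
\]
is injective. So the kernel of $H^j_y(\cO_{X_s})\to H^j_y(Rf_*\cO_{Y_s})$ maps to zero in $H^j_y(R\pi_*\cO_{G_s})$. By \eqref{eq:schwede} it is Frobenius nilpotent. After localizing $A$, this kernel is all of $H^j_y(\cO_{X_s})$ if $j<d$, by Grauert--Riemenschneider vanishing. If $j=d$, it is the tight closure of zero, by the theorem of Smith and Hara (see \cite[Theorem 2.15]{DW26}).

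\medskip\noindent\textbf{Part 2.} Suppose that $\Supp\cE^j_X$ has a component $Z$ with $\dim Z\ge j-3$. Then $m\le3$, so the link motive has weights at most two. By Theorem~\ref{thm:criterion}(a), $X$ is not of open $F$-nilpotent type in degree $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions (1) and (2) follow by applying Theorem~\ref{thm:degree} for all $j\le d$ and for all $j\le d-1$, respectively.

For (3), let $Z$ be a component of $\Supp\cE^j_X$, of dimension $e$. Use Setting~\ref{setting} on an affine neighbourhood of its generic point. By Theorems~\ref{thm:degree}(1) and~\ref{thm:criterion}(a), it suffices to show that $\widetilde H^{m-1}(D_z,\Q)$ has no Hodge type $(0,w)$ with $w>2$, for general $z\in Z(\CC)$.

Cut $W$ by $e$ general hyperplanes, and shrink the slice so that it meets $Z$ in a single point $z$. We denote base change to the slice by a prime. There are exact sequences of mixed Hodge structures
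\begin{gather*}
\cdots\to H^m(E_z,D_z)\to H^m_{E_z}(G')\to H^m_{D_z}(G^{\circ\prime})\to\cdots,\\
\cdots\to H^m_z(W')\to H^m_z(X')\oplus H^m_{E_z}(T')\to H^m_{E_z}(G')\to\cdots.
\end{gather*}
By Poincar\'e duality, the cohomology of a smooth variety with support in a nowhere dense closed subset has $\Gr^0_F=0$. This applies to $W'$ and $T'$. It also applies to each stratum of $G^{\circ\prime}$, hence to $G^{\circ\prime}$ itself by Mayer--Vietoris. Using Lemma~\ref{lem:char0}(1), we conclude that $\widetilde H^{m-1}(D_z)$ and $H^m_z(X')$ have the same Hodge numbers $h^{0,w}$.

The \emph{complexity} of an irreducible variety with a torus action is the least codimension of an orbit. It does not increase on passing to an invariant closed subvariety \cite{Vin86}. Take an equivariant resolution of $X$ and use the blow-up exact sequence. Repeat this with the centre and the exceptional locus, which have smaller dimension. We are reduced to bounding the Hodge types of $H^*_{\rho^{-1}(z)}(V')$ for finitely many proper equivariant maps $\rho\colon V\to X$, with $V$ smooth, connected and of complexity at most two. We take the slice general with respect to these maps, so each $V'$ is smooth.

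A component of $V'$ contributes to $\Gr^0_F$ only if it lies in $\rho^{-1}(z)$. It has dimension $\dim V-e$ and $z$ is general in $Z$, so this forces $\rho(V)$ to be the closure of $Z$. The stabilizer of $z$ then has orbits of dimension at least $\dim V-2-e$ in this component. Hence the component is a smooth proper variety birational to $S\times\PP^b$ with $\dim S\le2$. It has $h^{0,w}=0$ for $w>2$, as required.
\end{proof}

We end with two examples. The first uses condition (b), and the second shows what remains.

\begin{egs}\label{egs}\leavevmode
\begin{enumerate}
\item Let $g_0,g_1$ span a Lefschetz pencil of hypersurfaces $V_t\subseteq\PP^N$ of degree greater than $N\ge2$. Let
\[
X=\{g_0+tg_1=0\}\subseteq\mathbf A^{N+1}\times\mathbf A^1,
\]
and let $Z$ be the $t$-axis. Near the generic point of $Z$, blowing up $Z$ is a log resolution, with $D_t=V_t$. The link motive in degree $d=N+1$ is $h^{N-1}(V_t)$. Its primitive part has $\Gr^0_F\ne0$ and irreducible monodromy. So Theorem~\ref{thm:criterion}(b) shows that $X$ is not of open $F$-nilpotent type, as Conjecture~\ref{conj} predicts. Here the weight $N-1$ is arbitrary.

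\item Let $V\subseteq\PP^4_\Q$ be a smooth quintic. The affine cone over $V$ has dimension four, and the cone over the Segre embedding of $V\times\PP^1$ has dimension five. For both cones $\cE^4\neq0$, because $H^3(V,\cO_V)\ne0$. For $p\gg0$, the first cone is $F$-nilpotent modulo $p$, and the second is weakly $F$-nilpotent, exactly when $F$ vanishes on the line $H^3(V_p,\cO)$; see \cite{ST17} and \cite[Remark 3.2]{DW26}. Thus Conjecture~\ref{conj}(1) in dimension four, and Conjecture~\ref{conj}(2) in dimension five, each imply that $\#V(\FF_p)\not\equiv1\pmod p$ for infinitely many $p$. Our methods do not decide this.
\end{enumerate}
\end{egs}

\begin{thebibliography}{SGA7}

\bibitem[And96]{And96} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES \textbf{83} (1996), 5--49.

\bibitem[BB05]{BB05} M.~Blickle and R.~Bondu, \emph{Local cohomology multiplicities in terms of \'etale cohomology}, Ann. Inst. Fourier \textbf{55} (2005), 2239--2256.

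\bibitem[BO83]{BO83} P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology. I}, Invent. Math. \textbf{72} (1983), 159--199.

\bibitem[BZ09]{BZ09} F.~Bogomolov and Yu.~Zarhin, \emph{Ordinary reduction of K3 surfaces}, Cent. Eur. J. Math. \textbf{7} (2009), 206--213.

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge. III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Del80]{Del80} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DF09]{DF09} V.~Di Gennaro and D.~Franco, \emph{Monodromy of a family of hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 517--529.

\bibitem[DW26]{DW26} B.~Dirks and J.~Witaszek, \emph{$F$-nilpotence and Hodge filtrations beyond isolated singularities}, arXiv:2609.07804.

\bibitem[Fal88]{Fal88} G.~Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. \textbf{1} (1988), 255--299.

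\bibitem[Fuj]{Fuj} O.~Fujino, \emph{Vanishing theorems}, arXiv:1202.4200.

\bibitem[GM87]{GM87} H.~Gillet and W.~Messing, \emph{Cycle classes and Riemann--Roch for crystalline cohomology}, Duke Math. J. \textbf{55} (1987), 501--538.

\bibitem[JR01]{JR01} K.~Joshi and C.~S.~Rajan, \emph{Frobenius splitting and ordinarity}, arXiv:math/0110070.

\bibitem[KA79]{KA79} S.~Kleiman and A.~Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[Kat72]{Kat72} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Kle69]{Kle69} S.~Kleiman, \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES \textbf{36} (1969), 281--297.

\bibitem[KM74]{KM74} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

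\bibitem[Lyu06]{Lyu06} G.~Lyubeznik, \emph{On the vanishing of local cohomology in characteristic $p>0$}, Compos. Math. \textbf{142} (2006), 207--221.

\bibitem[MP22]{MP22} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Milne's rationality conjecture for abelian varieties}, preprint (2026), github.com/openai/math.

\bibitem[Ogu82]{Ogu82} A.~Ogus, \emph{Hodge cycles and crystalline cohomology}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Poo08]{Poo08} B.~Poonen, \emph{Smooth hypersurface sections containing a given subscheme over a finite field}, Math. Res. Lett. \textbf{15} (2008), 265--271.

\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. II}, Lecture Notes in Math. \textbf{340}, Springer, 1973.

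\bibitem[ST17]{ST17} V.~Srinivas and S.~Takagi, \emph{Nilpotence of Frobenius action and the Hodge filtration on local cohomology}, Adv. Math. \textbf{305} (2017), 456--478.

\bibitem[Vin86]{Vin86} \`E.~B.~Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\end{thebibliography}

\end{document}
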